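\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\MRatio{\boldsymbol{\Theta}}
\def\Alt{\mathsf{A}}
\def\Elas{\mathsf{C}}
\def\GMat{\mathsf{G}}
\def\Hker{\mathsf{H}}
\def\Kker{\mathsf{K}}
\def\Id{\mathsf{I}}
\def\Proj{\mathsf{P}_\tau}
\def\Imm{\mathcal{O}}
\def\I{\mathcal{I}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Well--posedness for Discrete Dislocation Dynamics]{A short proof of well--posedness for
Discrete Dislocation Dynamics in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

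\begin{abstract}
We give a short proof of Hudson's well--posedness theorem for regularised Discrete Dislocation
Dynamics in three dimensions. The evolution is treated as an ordinary differential equation on
the space of $C^1$ immersed loops, and a single a priori estimate yields regularity and existence
until the density of dislocations becomes unbounded. For a non--negative elasticity tensor,
solutions exist for all time. The theorem is false exactly as originally stated. We prove it with
two corrections, and show by example that neither can be omitted: the velocity must be allowed a
tangential component, and uniqueness needs a non--degenerate dissipation potential. When normal
velocities are enforced, we prove a local result for curves of bounded curvature.
\end{abstract}

\maketitle

\section{Introduction}

A crystal deforms plastically when its lattice planes slip over one another, and the edge of a
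slipped region is a line defect called a dislocation \cite{HL82}. Away from this line, linear
elasticity describes the material well. At the line itself it predicts singular stresses, which
are commonly removed by spreading the slip over a short distance \cite{CAWB06,CGO15}.

One way to model the motion of dislocations is to represent them as level sets of a function on a
slip plane; see \cite{BCLM08} for existence and uniqueness results of this kind. In
\emph{Discrete Dislocation Dynamics} (DDD), one instead follows the curves themselves as they
move under the \emph{Peach--Koehler force} \cite{PK50,BC06}. Hudson \cite{H18} formulated DDD in
three dimensions as a generalised gradient flow, with an anisotropic regularised energy and a
dissipation which penalises the derivative of the velocity along the line. His main theorem
\cite[\S2.7]{H18} asserts that $C^{1,\gamma}$ initial curves have a unique evolution, continuous
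in time with values in $C^1$, for as long as the density of dislocations stays finite. The
argument uses an explicit time discretisation, a logarithmic bound on the force, growth estimates
for the mass and density of the discrete solutions, and a passage to the limit by convex duality.
Rate--independent evolutions have since been constructed in a different framework \cite{R25}.

The work closest to ours in method is that of Fonseca, Ginster and Wojtowytsch \cite{FGW21}. For
a simplified elastic energy, they observed that an $H^1$ dissipation turns dislocation motion into
an ODE in a Banach space, and obtained short--time existence. The same principle is used for
Sobolev metrics on spaces of curves in \cite{MM07,SWW}. We apply it to the full model of
\cite{H18}.

\subsection{DDD as an ordinary differential equation}
Let $X$ parametrise the dislocation loops. The proof has three ingredients.
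\begin{enumerate}
\item The force is bounded by a constant times the density, because the gradient of the
  interaction kernel is integrable along lines.
\item On each loop, the velocity $v$ and a flux $\sigma$ solve a periodic first--order system.
  This defines a vector field $X\mapsto v$ on $C^1$ immersions.
\item The tangent vector obeys $\partial_tX'=Q(X')\sigma$, where $Q$ is Lipschitz and $Q(0)=0$,
  and $\sigma$ is bounded in terms of the length. Gronwall's inequality then gives regularity and
  continuation together.
\end{enumerate}
The first--order system, the idea of testing it with $v$, and the control of the length by the
density all come from \cite{H18}, but no result of that paper is used. Bounding the length by
means of the energy has a precedent for regularised vortex filaments \cite{BG07}.

The theorem of \cite{H18} cannot be proved word for word, for two reasons. First, the velocity is
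required there both to satisfy the force balance against all test fields and to be normal to the
curve. In general these demands are incompatible. We keep the force balance, on which the
regularity theory of \cite{H18} rests. If normality is kept instead, and only normal test fields
are used, then the asserted $C^1$ regularity fails. Second, strict convexity of the dissipation
potential does not imply uniqueness under either choice, so for that one conclusion we assume a
positive definite Hessian. With these corrections, we obtain all of the conclusions for the
original class of initial data, elasticity tensors and constitutive laws.

\subsection{Outline}
\S\ref{sec:main} describes the model and states the results. The main result is
Theorem~\ref{th:main}, and its entire proof is contained in \S\ref{sec:force} and
\S\ref{sec:evolution}. The last two sections concern only the corrections: \S\ref{sec:normal}
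treats normal velocities, and \S\ref{sec:examples} gives the counterexamples.

\subsection{Notation}
\begin{itemize}
\item $\T$ is a finite disjoint union of circles $\T_i$, with variable $x$. A prime denotes
  $\partial_x$ and a dot denotes $\partial_t$. Unless indicated otherwise, $C^k$, $H^1$ and
  $W^{1,\infty}$ are spaces of maps $\T\to\R^3$.
\item Repeated tensor indices are summed, and indices after a comma are derivatives. $\Alt$ is the
  alternating tensor, $\wedge$ is the cross product, $\Proj:=\Id-\tau\otimes\tau$ for a unit
  vector $\tau$, and $\jb{y}:=(1+|y|^2)^{1/2}$.
\item The elasticity tensor $\Elas$ has the major and minor symmetries, and the matrix
  $(\Elas_{ijkl}\xi_j\xi_l)_{ik}$ is positive definite for $\xi\neq0$ (the Legendre--Hadamard
  condition). The inverse of this matrix is the Fourier transform of the Green's function $\GMat$.
\item $\varphi^\eps$ is a fixed radial Schwartz function with integral $1$, and
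  $\GMat^\eps:=\GMat*\varphi^\eps$.
\item Constants $C$ may depend on $\varphi^\eps$, $\Elas$, the Burgers vectors and the dissipation.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Dislocations as parametrised loops}
Fix a non--zero Burgers vector $b$ on each circle $\T_i$. A Lipschitz map $X:\T\to\R^3$ defines a
closed current $S_X$, which we identify with the matrix--valued measure
$X_\#(b\otimes X'\dd x)$. It bounds the cone over the loops, so it is an admissible dislocation
configuration. We write $\tau=X'/|X'|$ and $\mathrm{d}s=|X'|\dd x$, and let $\nabla_\tau$ be the
derivative in arc length. The length of the $i$th loop is $L_i$, and $L=\sum_iL_i$. The density of
dislocations is measured by the \emph{mass ratio}
\[
  \MRatio(S_X):=\sup\big\{r^{-1}|S_X|\big(\overline{B_r(y)}\big)\,:\,
  y\in\operatorname{supp}S_X,\ r>0\big\}.
\]

Let $\Imm\subset C^1$ be the open set of immersions, i.e.\ of maps with $X'\neq0$ everywhere. The
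mass ratio is locally bounded on $\Imm$. Indeed, $\T$ is covered by finitely many arcs on each of
which some component of $X'$ stays away from zero, and this persists under small perturbations
in $C^1$.

As in the proof given in \cite[\S5.2]{H18}, the initial configuration $S^0$ consists of finitely
many closed $C^{1,\gamma}$ curves. Thus $S^0=S_{X_0}$ with $X_0\in\Imm\cap C^{1,\gamma}$, and
$\MRatio(S^0)$ is automatically finite. The Lagrangian map $U$ of \cite{H18} corresponds to
$X(t)=U(t)\circ X_0$, so that $U(t)_\#S^0=S_{X(t)}$.

\subsection{Energy and the Peach--Koehler force}
Let $\I(\beta):=\frac12\int_{\R^3}\beta:\Elas\beta$. If $S_X$ bounds a slip surface $\Sigma$ with
normal $\nu$, the smoothed slip is $z=\varphi^\eps*(b\otimes\nu\,\mathcal{H}^2|_\Sigma)$, and
$\I(z+Du)$ is minimised by $u_m=\Elas_{ijkl}\GMat_{mi,j}*z_{kl}$. The distortion $\beta=z+Du$ has
components $\Elas_{ijkl}\GMat_{mi,j}*(z_{kl,n}-z_{kn,l})$, which Stokes' theorem turns into
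Mura's formula \cite{M63}:
\[
  \beta_{mn}(y)=\int_\T\Hker_{mnkp}\big(y-X(x)\big)\,b_kX_p'\dd x,\qquad
  \Hker_{mnkp}:=\Alt_{pnl}\Elas_{ijkl}\GMat^\eps_{mi,j}.
\]
The energy of the model is therefore
\begin{gather*}
  \Phi(X):=\I(\beta)=\frac12\iint_{\T\times\T}\Kker_{kplq}\big(X(x)-X(\tilde x)\big)\,
  b_k(x)X_p'(x)\,b_l(\tilde x)X_q'(\tilde x)\dd x\dd\tilde x,\\
  \text{where}\quad
  \Kker_{kplq}(y):=\int_{\R^3}\Elas_{mnrs}\Hker_{mnkp}(\tilde y-y)\Hker_{rslq}(\tilde y)\dd\tilde y.
\end{gather*}
The Peach--Koehler force is $f:=\tau\wedge G_X$, where
\[
  (G_X)_i(x):=\Alt_{ipj}\,b_k(x)\int_\T\Kker_{kplq,j}\big(X(x)-X(\tilde x)\big)\,
  b_l(\tilde x)X_q'(\tilde x)\dd\tilde x .
\]
The sign of $f$ is fixed by requiring it to be minus the variation of the energy, as in
\cite{H18}. We need the following facts.

\begin{proposition}\label{th:force}
The maps $\Phi:W^{1,\infty}\to\R$ and $X\mapsto G_X:W^{1,\infty}\to C^0$ are smooth, and
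\[
  D\Phi(X)[w]=-\int_\T f\cdot w\dd s,\qquad
  \|f\|_{L^\infty}\le C\min\{L,\MRatio(S_X)\}.
\]
\end{proposition}

\subsection{Dissipation potential}
The dissipation potential of \cite[\S2.6]{H18} is
\[
  \Psi(X,v)=\int_\T\tfrac12\nabla_\tau v\cdot A(b,\tau)\nabla_\tau v+\psi(b,\tau,v)\dd s ,
\]
where $\psi=+\infty$ if $v\cdot\tau\neq0$. The constitutive assumptions made there are as follows.
\begin{itemize}
\item[\bf(C$_1$)] $A(b,\tau)$ is symmetric and positive definite.
\item[\bf(C$_2$)] $\psi(b,\tau,\cdot)$ is strictly convex on the plane $\tau^\perp$, and
  $\psi(b,\tau,0)=0$.
\item[\bf(R)] $A$ is smooth in $\tau$, and $\psi$ is smooth on
  $\{(\tau,v):|\tau|=1,\ v\cdot\tau=0\}$.
\item[\bf(G)] $\psi(b,\tau,v)\ge c_1|v|^2$ for some $c_1>0$.
\end{itemize}
These are in force throughout. For uniqueness we add a condition which holds for every quadratic
$\psi$, and hence for every linear mobility law:
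\begin{itemize}
\item[\bf(N)] The Hessian of $\psi(b,\tau,\cdot)$ on $\tau^\perp$ is positive definite at every
  point.
\end{itemize}

\subsection{Evolution problem}
Let $D_\tau^\perp\psi$ be the gradient of $\psi(b,\tau,\cdot)$ within $\tau^\perp$, evaluated at
the normal part $\Proj v$ of its argument. The force balance of \cite[\S2.7]{H18} is
$-\operatorname{div}_\tau[A\nabla_\tau v]+D^\perp_\tau\psi(b,\tau,v)=f$ in the dual of $H^1$.
That is,
\begin{equation}\label{eq:balance}
  \int_\T\nabla_\tau v\cdot A(b,\tau)\nabla_\tau w+\big(D_\tau^\perp\psi(b,\tau,v)-f\big)\cdot w\dd s=0
\end{equation}
for every $H^1$ field $w$ on the loops. Here $H^1$ is understood loop by loop, with respect to arc
length; on a loop which has shrunk to a point, a field is a constant.

We use the solution class of \cite{H18}. A \emph{solution} on $[0,T)$ is a map $X$ with
$X(0)=X_0$, lying in $H^1((0,T');H^1)$ for all $T'<T$, such that for almost every $t$ the map
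$X(t)$ is Lipschitz and $\dot X(t)$ is the pullback to $\T$ of an $H^1$ field $v$ satisfying
\eqref{eq:balance}. We do not require $v\cdot\tau=0$. A solution is \emph{maximal} if it has no
proper extension.

\begin{theorem}\label{th:main}
Let $X_0\in\Imm\cap C^{1,\gamma}$ with $\gamma\in(0,1]$. Then a maximal solution exists, and it is
unique if {\bf(N)} holds. Every maximal solution, defined on $[0,T)$ with $0<T\le\infty$, has the
following properties.
\begin{enumerate}
\item $X\in C^1([0,T);C^1)$, and $X(t)\in\Imm\cap C^{1,\gamma}$ for all $t$. In particular,
  $\MRatio(S_{X(t)})$ is bounded on compact subintervals of $[0,T)$.
\item If $T<\infty$, then $\sup_{t<T}\MRatio(S_{X(t)})=\infty$.
\item If $\beta:\Elas\beta\ge0$ for all matrices $\beta$, then $T=\infty$.
\end{enumerate}
\end{theorem}

Assertions (1) and (2) identify $T$ as the time at which the mass ratio blows up. The statement in
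\cite{H18} is written on $[0,T]$; we read this as every compact subinterval of $[0,T)$, which is
what the continuation argument there addresses. Assertion (3) settles, for \eqref{eq:balance} and
any stable material, the question of global existence raised in \cite[\S2.7]{H18}.

\subsection{Normal velocities}
The tangential part of $v$ only relabels points on the loops, but it does enter the term involving
$A$. It can be forbidden by minimising $\Psi(X,v)-\int f\cdot v\dd s$ over normal fields. This
gives the \emph{constrained problem}, in which $v\cdot\tau=0$ and \eqref{eq:balance} holds only for
normal $w$. It is the inclusion $f\in\partial_v\Psi(X,v)$ with the true subdifferential, which
contains a Lagrange multiplier missing from \eqref{eq:balance}. For this problem we prove a
narrower result, which covers the case $A=\alpha\Id$ proposed in \cite{H18}.

\begin{theorem}\label{th:normal}
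Assume {\bf(N)}, and that $\tau$ is an eigenvector of $A(b,\tau)$ for all $\tau$. If
$X_0\in\Imm\cap C^{1,1}$, then the constrained problem has a unique maximal solution in the class
of solutions whose curvature $\nabla_\tau\tau$ is bounded on compact time intervals. If its
existence time $T$ is finite, then the curvature or the mass ratio is unbounded on $[0,T)$. If
$X_0\in C^2$, then $X\in C^1([0,T);C^1)$.
\end{theorem}

Our last result shows that the corrections made in Theorem~\ref{th:main} are needed.

\begin{proposition}\label{th:examples}
Let $\Elas$ be isotropic and positive definite on symmetric matrices, and let $b=e_3$ and $A=\Id$.
\begin{enumerate}
\item There is a potential $\psi$ satisfying {\bf(C$_2$)}, {\bf(R)} and {\bf(G)}, and a pair of
  disjoint circles from which two different solutions start. Both have normal velocity and satisfy
  \eqref{eq:balance} for all $w$.
\item Let $\psi=\frac12|v|^2$ on $\tau^\perp$. There is an embedded $C^{1,1}$ curve from which no
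  solution with normal velocity satisfies \eqref{eq:balance} for all $w$, and from which the
  constrained problem has a solution with $X(t)\notin C^1$ for all small $t>0$.
\end{enumerate}
\end{proposition}

By (2), the assertion that there is a unique solution and that it is $C^1$ in space is false for
normal velocities, whichever test fields are used, and even when {\bf(N)} holds.

\subsection{Conclusion}
The force balance \eqref{eq:balance} defines a well--posed evolution under {\bf(N)}, and this
evolution is global for stable materials. For the constrained problem, we leave open the case of a
general matrix $A$, and whether the curvature can become unbounded in finite time.

\section{Bounds on the Peach--Koehler force}\label{sec:force}

\begin{proof}[Proof of Proposition~\ref{th:force}]
\emph{Decay of the kernel.}
The Fourier transform of $\GMat$ is homogeneous of degree $-2$ and smooth away from $0$. Hence
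$\GMat$ is homogeneous of degree $-1$ and smooth away from $0$
\cite[Theorems 7.1.16 and 7.1.18]{Hor}. Split $\GMat$ into a compactly supported part and a smooth
part whose $j$th derivatives are $O(\jb{y}^{-1-j})$. Convolution with $\varphi^\eps$ maps the first
to a Schwartz function and preserves the bounds on the second, so
$|D^j\Hker(y)|\le C_j\jb{y}^{-2-j}$. All derivatives of $\Hker$ thus lie in $L^2$, and $\Kker$ is
smooth. With $p=\jb{\tilde y-y}$ and $q=\jb{\tilde y}$, we have
\[
  p^{-3}q^{-2}\le\max(p,q)^{-3/2}\min(p,q)^{-7/2}\le C\jb{y}^{-3/2}\big(p^{-7/2}+q^{-7/2}\big).
\]
Integrating in $\tilde y$ gives $|D\Kker(y)|\le C\jb{y}^{-3/2}$.

\step{Bound on the force.}
It follows that $|G_X(x)|\le C\int\jb{X(x)-y}^{-3/2}\dd|S_X|(y)\le CL$. A ball of radius $r$ which
meets the support of $S_X$ lies in a ball of radius $2r$ centred on the support, so its mass is at
most $2r\MRatio(S_X)$. Summing over dyadic shells gives
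$|G_X|\le C\sum_{j\ge0}2^{-3j/2}\,2^j\MRatio(S_X)\le C\MRatio(S_X)$.

\step{Variation of the energy.}
Composition with a smooth function is a smooth map on $C^0(\T\times\T)$, so $\Phi$ and $G_X$ are
smooth in $X$. Differentiating $\Phi$, using $\Kker_{kplq}(y)=\Kker_{lqkp}(-y)$, and integrating
the term containing $w'$ by parts, we find
\[
  D\Phi(X)[w]=\iint\Kker_{kplq,j}\,\big[b_k(X_p'w_j-X_j'w_p)\big](x)\,
  \big[b_lX_q'\big](\tilde x)\dd x\dd\tilde x
  =\int_\T G_X\cdot(X'\wedge w)\dd x=-\int_\T f\cdot w\dd s.\qedhere
\]
\end{proof}

\section{Evolution problem and existence results}\label{sec:evolution}

We suppress the dependence on $b$, and set
\[
  W(\tau,v):=\psi(b,\tau,\Proj v),\qquad Q(p):=|p|\,A(b,p/|p|)^{-1},\qquad Q(0):=0.
\]
The function $W$ is smooth, and convex in $v$. The function $Q$ is positively homogeneous of degree
one and smooth away from $0$, hence Lipschitz on $\R^3$. Since $H^1$ fields on a loop are bounded,
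\eqref{eq:balance} says that $\sigma:=A\nabla_\tau v$ is Lipschitz, with
$\nabla_\tau\sigma=D_vW-f$. Pulled back to $\T$, this is the system
\begin{equation}\label{eq:system}
  v'=Q(X')\,\sigma,\qquad \sigma'=|X'|\big(D_vW(\tau,v)-f\big),\qquad v,\sigma\in W^{1,\infty}.
\end{equation}
Both right--hand sides vanish where $X'=0$, and we take $\sigma=0$ on a loop of length zero.

\subsection{The velocity field}
A closed immersed $C^1$ curve cannot lie in a straight line. Therefore
\[
  m(X):=\min_i\min_{|e|=1}\|\Proj e\|_{L^2(\T_i,\mathrm{d}s)}
\]
is positive on $\Imm$, and it depends continuously on $X'\in C^0$. Comparing $v\in H^1$ with the
constant $v(x)$ gives
\begin{equation}\label{eq:poincare}
  m(X)\,|v(x)|\le\|\Proj v\|_{L^2(\T_i,\mathrm{d}s)}+L_i^{1/2}\|v'\|_{L^1(\T_i)}
  \qquad\text{for }x\in\T_i .
\end{equation}
The next lemma is the only a priori estimate we need.

\begin{lemma}\label{th:bounds}
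Let $X$ be Lipschitz, let $(v,\sigma)$ solve \eqref{eq:system}, and put $F:=\|f\|_{L^\infty}$. Then
\begin{equation}\label{eq:bounds}
  \int_{\T_i}|\sigma|^2\dd s\le C\int_{\T_i}f\cdot v\dd s\le CF^2L_i
  \qquad\text{and}\qquad
  \|\sigma\|_{L^\infty}\le C(1+F^2)(1+L).
\end{equation}
If $X\in\Imm$, then $\|v\|_{C^1}+\|\sigma\|_{C^1}$ is bounded in terms of upper bounds for
$\|X'\|_{L^\infty}$ and $1/m(X)$.
\end{lemma}

\begin{proof}
Integrating $(v\cdot\sigma)'$ over $\T_i$ and using $f\cdot\tau=0$ gives
\[
  \int_{\T_i}\sigma\cdot A^{-1}\sigma+D_vW\cdot v\dd s=\int_{\T_i}f\cdot v\dd s
  \le FL_i^{1/2}\|\Proj v\|_{L^2(\T_i,\mathrm{d}s)}.
\]
By convexity and {\bf(G)}, $D_vW\cdot v\ge W\ge c_1|\Proj v|^2$. Hence
$\|\Proj v\|_{L^2(\T_i,\mathrm{d}s)}\le FL_i^{1/2}/c_1$, and both sides above are at most
$F^2L_i/c_1$. This proves the first estimate, and shows that $\min_{\T_i}|\sigma|\le CF$.

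Convexity also gives $D_vW(\tau,v)\cdot(e-v)\le W(\tau,e)\le C$ for every unit vector $e$, so that
$|D_vW|\le C+D_vW\cdot v$. Thus $\int_{\T_i}|\sigma'|\dd x\le C(1+F^2)L_i$, and the second estimate
follows.

Finally, let $X\in\Imm$ and recall that $F\le CL$. The right--hand sides of \eqref{eq:system} are
continuous. The first equation bounds $v'$, then \eqref{eq:poincare} bounds $v$, and then the second
equation bounds $\sigma'$.
\end{proof}

\begin{lemma}\label{th:velocity}
For $X\in\Imm$, the system \eqref{eq:system} has exactly one solution $(v,\sigma)$. The map
$X\mapsto(v,\sigma)$ is continuous from $\Imm$ to $C^1\times C^1$, and it is smooth if {\bf(N)}
holds.
\end{lemma}

\begin{proof}
\emph{Existence and uniqueness.}
The system is the Euler--Lagrange equation of the convex functional
\[
  v\mapsto\int_\T\tfrac12v'\cdot Q(X')^{-1}v'+|X'|\big(W(\tau,v)-f\cdot\Proj v\big)\dd x
\]
on $H^1$, which is coercive by {\bf(G)} and \eqref{eq:poincare}. It is strictly convex: if
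$w\neq0$, then either $w'\neq0$, or $w$ is constant on each loop and $\Proj w\neq0$ on an open set.
It therefore has exactly one critical point.

\step{Continuity.}
If $X_n\to X$ in $\Imm$, then $(v_n,\sigma_n)$ is bounded in $C^1$ by Lemma~\ref{th:bounds}. Every
subsequence has a further subsequence which converges uniformly, and hence in $C^1$ by
\eqref{eq:system}. The limit is the unique solution for $X$.

\step{Smoothness.}
The difference between the two sides of \eqref{eq:system} is a smooth map
$\Imm\times C^1\times C^1\to C^0\times C^0$. Its derivative in $(v,\sigma)$ is
\[
  (w,\xi)\mapsto\big(w'-Q(X')\xi,\ \xi'-|X'|D_v^2W\,w\big).
\]
By variation of constants, a periodic linear operator of this form is invertible as soon as its
kernel is trivial. For $(w,\xi)$ in the kernel,
\[
  0=\int_\T(w\cdot\xi)'\dd x=\int_\T\xi\cdot Q(X')\xi+|X'|\,w\cdot D_v^2W\,w\dd x .
\]
Hence $\xi=0$, so $w'=0$, and $\Proj w=0$ by {\bf(N)}. Now \eqref{eq:poincare} gives $w=0$. The
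implicit function theorem and uniqueness complete the proof.
\end{proof}

We write $V(X):=v$ for the resulting vector field on $\Imm$.

\subsection{Properties of solutions}
We now show that every solution is a classical integral curve of $V$, and that it can cease to
exist only if its length becomes unbounded.

\begin{lemma}\label{th:regularity}
Let $X$ be a solution on $[0,T)$ with $T<\infty$ and $\sup_{t<T}L(t)<\infty$. Then $X$ extends to
an element of $C^1([0,T];C^1)$ with values in $\Imm\cap C^{1,\gamma}$, and $\dot X=V(X)$.
\end{lemma}

\begin{proof}
Here $C$ may also depend on $X_0$, $T$ and $\sup L$. Since $F\le CL$, \eqref{eq:bounds} gives
$\|\sigma(t)\|_{L^\infty}\le C$ for almost every $t$. For almost every $x$, the function
$t\mapsto X'(t,x)$ is absolutely continuous, and
\[
  \partial_tX'=Q(X')\,\sigma .
\]
In particular $|\partial_tX'|\le C|X'|$, so $C^{-1}\le|X'|\le C$ and $X'$ is Lipschitz in $t$. As
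$Q$ is Lipschitz, Gronwall's inequality also gives
\begin{equation}\label{eq:modulus}
  |X'(t,x)-X'(t,\tilde x)|\le C|X_0'(x)-X_0'(\tilde x)|
  +C\int_0^T|\sigma(r,x)-\sigma(r,\tilde x)|\dd r
\end{equation}
for $x,\tilde x$ on the same circle and outside a null set. Almost every $\sigma(r,\cdot)$ is
uniformly continuous. By dominated convergence, the right--hand side tends to zero uniformly as
$|x-\tilde x|\to0$.

Thus $X'$ extends to a continuous, nowhere vanishing function on $[0,T]\times\T$. At every time,
including $T$, it is the derivative of a closed immersion, so $m\ge C^{-1}$ on $[0,T]$ by
continuity. Lemma~\ref{th:bounds} now bounds $\dot X$ and $\sigma$ in $C^1$. Hence $X$ extends to a
continuous path $[0,T]\to\Imm$, and \eqref{eq:modulus} shows that $X(t)\in C^{1,\gamma}$. Finally,
$\dot X=V(X)$ for almost every $t$ and the right--hand side is continuous, so
$X\in C^1([0,T];C^1)$.
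\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Existence.}
Choose $r>0$ such that $\mathcal{K}:=\{X:\|X-X_0\|_{C^{1,\gamma}}\le r\}$ lies in $\Imm$. This set
is convex and compact in $C^1$, so $(v,\sigma)$ is bounded in $C^1$ for $X\in\mathcal{K}$. Since
$V(X)'=Q(X')\sigma$, there is $M>0$ with $\|V(X)\|_{C^{1,\gamma}}\le M$ on $\mathcal{K}$. The paths
$[0,r/M]\to\mathcal{K}$ which are $M$--Lipschitz in the $C^1$ norm form a compact convex subset of
$C^0([0,r/M];C^1)$. The map
\[
  X\mapsto X_0+\int_0^tV\big(X(t')\big)\dd t'
\]
sends this set continuously into itself, so it has a fixed point by Schauder's theorem. This is a
solution, and Zorn's lemma extends it to a maximal one.

\step{Regularity and uniqueness.}
Any solution is continuous in $H^1$, so its length is bounded on compact subintervals.
Lemma~\ref{th:regularity} therefore gives (1) and $\dot X=V(X)$. Under {\bf(N)} the field $V$ is
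locally Lipschitz, and uniqueness follows from the Picard--Lindel\"of theorem.

\step{Continuation.}
If $T<\infty$ and $L$ were bounded, we could restart from the value $X(T)\in\Imm\cap C^{1,\gamma}$
given by Lemma~\ref{th:regularity}, contradicting maximality. It remains to bound $L$. By
\eqref{eq:system} and \eqref{eq:bounds},
\[
  \dot L\le\int_\T|v'|\dd x\le C\int_\T|\sigma|\dd s
  \le CL^{1/2}\Big(\int_\T f\cdot v\dd s\Big)^{1/2}\le CFL .
\]
Since $F\le C\MRatio(S_X)$, a bound on the mass ratio bounds $L$ on finite intervals, which proves
(2). Under the hypothesis of (3) we have $\Phi\ge0$, while
$\int_\T f\cdot v\dd s=-\frac{\mathrm{d}}{\mathrm{d}t}\Phi(X)$. The same chain of inequalities and
the Cauchy--Schwarz inequality in time give
\[
  L(t)^{1/2}\le L(0)^{1/2}+C\big(t\,\Phi(X_0)\big)^{1/2},
\]
which proves (3).
\end{proof}

\section{The constrained problem}\label{sec:normal}

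A normal field is in general no smoother than $\tau$. To avoid losing a derivative, we treat the
tangent and the length element as separate unknowns, and differentiate using the connection
associated with Bishop's parallel frames \cite{B75}.

\begin{proof}[Proof of Theorem~\ref{th:normal}]
Let $\mathcal{U}$ be the open set of triples
$(X,\theta,\rho)\in W^{1,\infty}\times W^{1,\infty}\times L^\infty(\T;\R)$ for which $|\theta|$ and
$\rho$ have positive lower bounds. For such a triple, set
\[
  \tau=\theta/|\theta|,\quad f=\tau\wedge G_X,\quad\lambda=\tau\cdot A\tau,\quad
  \Omega=\tau'\otimes\tau-\tau\otimes\tau',\quad\mathcal{D}v=v'-\Omega v .
\]

\step{The velocity.}
The functional
\[
  J(v):=\int_\T\frac{\mathcal{D}v\cdot A\mathcal{D}v+\lambda(\tau'\cdot v)^2}{2\rho}
  +\rho\Big(W(\tau,v)+\tfrac12(\tau\cdot v)^2-f\cdot v\Big)\dd x
\]
is coercive and strictly convex on $H^1$. Its minimiser gives the unique solution in
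$W^{1,\infty}\times W^{1,\infty}$ of
\begin{equation}\label{eq:nsystem}
  v'=\Omega v+\rho A^{-1}\sigma,\qquad
  \sigma'=\Omega\sigma+\frac\lambda\rho(\tau'\cdot v)\tau'+\rho\big(D_vW+(\tau\cdot v)\tau-f\big).
\end{equation}
Write $v=u+\phi\tau$ with $u\cdot\tau=0$. Then $\mathcal{D}u=\Proj u'$ and
$\mathcal{D}(\phi\tau)=\phi'\tau$. Since $A\tau=\lambda\tau$,
\[
  J(v)=J(u)+\frac12\int_\T\lambda\rho^{-1}(\phi')^2+\rho\phi^2\dd x .
\]
Hence the minimiser $v$ is normal, and so are $\sigma$ and $A^{-1}\sigma$. Moreover
$u'=\mathcal{D}u-(\tau'\cdot u)\tau$, so if $X'=\rho\tau$ then
$J(u)=\Psi(X,u)-\int f\cdot u\dd s$. In that case $v$ is the constrained velocity.

The solution $(v,\sigma)$ depends smoothly on the triple. To see this, apply the implicit function
theorem as in Lemma~\ref{th:velocity}, with $W^{1,\infty}$ and $L^\infty$ in place of $C^1$ and
$C^0$. Since $\Omega$ is skew, an element $(w,\xi)$ of the kernel of the linearisation satisfies
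\[
  (w\cdot\xi)'=\rho\,\xi\cdot A^{-1}\xi+\frac\lambda\rho(\tau'\cdot w)^2
  +\rho\big(w\cdot D_v^2W\,w+(\tau\cdot w)^2\big),
\]
and so vanishes by {\bf(N)}.

\step{Existence.}
The equations
\begin{equation}\label{eq:node}
  \dot X=v,\qquad\dot\theta=A^{-1}\sigma,\qquad\dot\rho=-\tau'\cdot v
\end{equation}
thus form an ODE with smooth right--hand side on $\mathcal{U}$. Take its maximal solution with
initial value $(X_0,X_0'/|X_0'|,|X_0'|)$. As $\dot\theta\cdot\theta=0$, we have $\theta=\tau$. By
\eqref{eq:nsystem},
\[
  \partial_t(X'-\rho\tau)=v'+(\tau'\cdot v)\tau-\rho A^{-1}\sigma=0 .
\]
Therefore $X'=\rho\tau$, and $X$ solves the constrained problem, with locally bounded curvature
$\tau'/\rho$. The vector field maps triples in the closed subspace $C^1\times C^1\times C^0$ into
that subspace, which gives the assertion for $X_0\in C^2$.

\step{Uniqueness and continuation.}
Let $X$ be any constrained solution on $[0,T)$ with $T<\infty$ and bounded curvature. Write
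\eqref{eq:nsystem} in arc length, so that $\rho=1$ and $\Omega$ is bounded. Integrating
$\nabla_\tau(v\cdot\sigma)$ as in Lemma~\ref{th:bounds} gives
$\int_{\T_i}|v|^2+|\sigma|^2\dd s\le CF^2L_i$. In particular
$\dot L\le\int|\nabla_\tau v|\dd s\le CFL$, so a bound on the mass ratio gives a bound on $L$.

Suppose that $L$ is bounded. On each loop, the minima of $|v|$ and $|\sigma|$ are at most $CF$.
Integrating the first equation of \eqref{eq:nsystem} then bounds $v$, and integrating the second
bounds $\sigma$. Hence $\nabla_\tau v$ and $\nabla_\tau\sigma$ are bounded as well. It follows that
$|\partial_tX'|\le C|X'|$, so $\rho:=|X'|$ stays between positive constants. Differentiating
$X'=\rho\tau$ in time shows that $(X,\tau,\rho)$ satisfies \eqref{eq:node}, with right--hand sides
bounded in $W^{1,\infty}\times W^{1,\infty}\times L^\infty$. This triple is therefore an integral
curve of \eqref{eq:node}, and has a limit in $\mathcal{U}$ at time $T$. Uniqueness and the
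continuation criterion follow from the Picard--Lindel\"of theorem.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{th:examples}]
We use horizontal circles centred on the vertical axis, all with the same orientation, and write
$e_r$ for the horizontal radial unit vector. By isotropy, $\Phi$ is invariant under rotations about
this axis and under reflections in horizontal planes.

\step{A single circle.}
A circle of radius $r$ has distortion $\beta_r=\zeta\,e_3\otimes e_3+Du$, where $\zeta$ is a
Schwartz function with integral $\pm\pi r^2$. For $\xi\perp k$ we have
$\xi\cdot\widehat{\beta_r}(k)\xi=\widehat\zeta(k)\xi_3^2$, so the symmetric part of $\beta_r$ is a
non--zero $L^2$ function. Hence $E_1(r):=\I(\beta_r)>0$ and $\I(\partial_3\beta_r)>0$. Since
$E_1(r)\to0$ as $r\to0$, we may fix $r_*>0$ with $E_1'(r_*)\neq0$.

\step{Proof of (1).}
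Let $E(r_1,r_2,h)$ be the energy of two circles with radii $r_i$ and heights $h_i$, where
$h=h_1-h_2$. It is smooth, even in $h$, and symmetric in $r_1,r_2$. The parallelogram law gives
\[
  E(r,r,h)=4E_1(r)-\I\big(\beta_r-\beta_r(\cdot-he_3)\big).
\]
At $(r_*,r_*,0)$ we therefore have $\partial_{r_i}E=2E_1'(r_*)\neq0$ and
$\partial_h^2E=-2\I(\partial_3\beta_{r_*})<0$. Take initial heights $h_1=h_2=0$, and distinct
initial radii so close to $r_*$ that $\partial_{r_i}E\neq0$ and $\partial_h^2E<0$ still hold.

By rotational symmetry and Proposition~\ref{th:force}, the force on the $i$th circle is
$-(2\pi r_i)^{-1}(\partial_{r_i}E\,e_r+\partial_{h_i}E\,e_3)$. The velocity
$v=\dot r_ie_r+\dot h_ie_3$ is normal, and $-\nabla_\tau^2v=r_i^{-2}\dot r_ie_r$. Suppose for the
moment that $\psi$ is the restriction to $\tau^\perp$ of
$g_0(v):=\frac12(v_1^2+v_2^2)+\frac14v_3^4$. Then \eqref{eq:balance} holds for all $w$ provided
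\[
  (1+r_i^{-2})\,\dot r_i=-\frac{\partial_{r_i}E}{2\pi r_i},\qquad
  \dot h_i^3=-\frac{\partial_{h_i}E}{2\pi r_i}.
\]
Near the initial point, $-\partial_hE$ is $h$ times a smooth positive function. Hence
$\dot h=c(r_1,r_2,h)\,h^{1/3}$ with $c$ smooth and positive, as in Peano's classical example. One
solution has $h\equiv0$. Another has $h=y^{3/2}$, where $\dot y=\frac23c(r_1,r_2,|y|^{3/2})$ and
$y(0)=0$. In each case the $r_i$ are solved for simultaneously, and the $h_i$ are recovered by
integration. Since $\dot r_i(0)\neq0$, both solutions have $|v|>\eta$ for some $\eta>0$ and small
$t$.

It remains to modify $g_0$ in $B_\eta(0)$ so that {\bf(G)} holds. Let $\chi\ge0$ be a smooth radial
function, supported in this ball and equal to $1$ near $0$. As $\partial_3\chi=O(v_3)$,
\[
  D^2(\chi v_3^2)[w,w]\ge-C\big(w_1^2+w_2^2+v_3^2w_3^2\big)\ge-C\,D^2g_0[w,w].
\]
For small $\delta>0$, the function $g:=g_0+\delta\chi v_3^2$ is thus the sum of $\frac12g_0$ and a
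convex function, so it is strictly convex. It is also smooth, vanishes at $0$, and is bounded below
by a positive multiple of $|v|^2$. Taking $\psi=g$ on $\tau^\perp$ proves (1).

\step{Proof of (2).}
On the circle of radius $r_*$, the field $v=\dot re_r$ with
$(1+r_*^{-2})\dot r=-E_1'(r_*)/(2\pi r_*)\neq0$ satisfies \eqref{eq:balance} for all $w$, so it is
the constrained velocity. Let $X_0(x)=(r_*+\delta\omega(x))e_r(x)$, where $x$ is the polar angle,
and $\omega$ is periodic, $C^{1,1}$ and piecewise smooth, with a jump in $\omega''$. Let $n$ be the
unit normal to $X_0$ in its plane, and let $v_0$ be its constrained velocity. Since the velocity
depends continuously on the triple in $\mathcal{U}$, the continuous function $v_0\cdot n$ has no
zeros if $\delta>0$ is small. The vector $\tau_0'$ is parallel to $n$ and has a jump, so
$\tau_0'\cdot v_0$ has a jump.

For the solution given by Theorem~\ref{th:normal}, \eqref{eq:node} shows that
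\[
  t^{-1}\big(|X'(t)|-|X_0'|\big)\to-\tau_0'\cdot v_0\quad\text{in }L^\infty\text{ as }t\to0 .
\]
A uniform limit of continuous functions is continuous, so $X(t)\notin C^1$ for all small $t>0$.

Finally, suppose that a solution starting from $X_0$ had normal velocity and satisfied
\eqref{eq:balance} for all $w$. By Lemma~\ref{th:regularity} its velocity is continuous in time, so
$V(X_0)$ is normal, and therefore equal to $v_0$. Then $v_0\in C^1$, and
$\tau_0'\cdot v_0=-\tau_0\cdot v_0'$ is continuous, a contradiction.
\end{proof}

\end{document}
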